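\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof for maps with several neutral fixed points]{Natural measures and empirical measures for maps with several neutral fixed points: a short proof}
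\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the three main theorems of Coates, Melbourne and Talebi on infinite measure preserving maps with several neutral fixed points. These are the convergence of pushforwards to a natural measure, the distributional limit law for empirical measures, and the description of their almost sure limit points.

All three follow from one elementary estimate on the excursion in progress at a given time. It replaces both operator renewal theory and the appeal to the multiray arcsine law. For the natural measure, two of the four original hypotheses are dropped, and the return time need not have regularly varying tails.
\end{abstract}

\maketitle

\section{Introduction}

Consider a map $f:X\to X$ of a compact metric space with a reference probability measure $m$. The statistics of an orbit are recorded by its \emph{empirical measures}
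\[
e_n(x)=\frac1n\sum_{j=0}^{n-1}\delta_{f^jx}.
\]
When $f$ has several equally sticky neutral fixed points and an infinite invariant measure, $e_n(x)$ typically diverges \cite{ATZ05}, so there is no physical measure. Coates, Melbourne and Talebi \cite{CMT24} showed that such maps still have a precise statistical description. They determined
\begin{itemize}
\item[(A)] the set of limit points of $e_n(x)$ for almost every $x$;
\item[(B)] the limit of $e_n$ in distribution;
\item[(C)] the weak-$*$ limit of $f^n_*\lambda$ for every probability measure $\lambda\ll m$.
\end{itemize}

The model case is a Thaler map \cite{Tha80,Tha02} of $[0,1]$ with two full branches and neutral fixed points at $0$ and $1$. Near these points $|fx-x|$ behaves like $b_1x^{1+1/\alpha}$ and $b_2(1-x)^{1+1/\alpha}$ respectively, where $\alpha\in(0,1]$. Here (C) says that there is a $\bar p\in(0,1)$ such that
\[
f^n_*\lambda\to\bar p\,\delta_0+(1-\bar p)\delta_1\quad\text{for all probability measures }\lambda\ll\operatorname{Leb}.
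\]
The limit is called the \emph{natural measure} of $f$. In (B) the limit is $Z\delta_0+(1-Z)\delta_1$, where $Z$ has Lamperti's generalised arcsine law \cite{Lam58}.

The proofs in \cite{CMT24} rest on two substantial theories. Part (C) uses the operator renewal theorems of Melbourne and Terhesiu \cite{MT12} and Gou\"ezel \cite{Gou11}, followed by an approximation of densities and by series estimates that differ for $\alpha<1$ and $\alpha=1$. Parts (A) and (B) use the multiray arcsine law \cite{SY19,Ser20}, which Sera \cite{Ser20} derives from a functional stable limit theorem and the excursion theory of Bessel processes. The later work of Coates and Melbourne \cite{CM25} treats more observables and also non-Markov maps, but takes the same renewal asymptotics as input.

In this paper we prove (A)--(C) without either theory. Apart from ergodic theorems, the only dynamical facts we quote are continued fraction mixing of Gibbs-Markov maps and Lin's characterisation of exactness.

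To explain the method, suppose that successive excursions from an inducing set $Y$ were independent. Let $u_n$ be the probability of being in $Y$ at time $n$, and let $q^{(k)}_j$ be the probability that an excursion goes to the $k$th fixed point and lasts longer than $j$. Then the excursion in progress at time $n$ is of type $k$ with probability
\[
\sum_{j\le n}u_{n-j}\,q^{(k)}_j .
\]
In \cite{CMT24}, sums of this kind are evaluated from the asymptotics of $u_n$. But these probabilities add up to $1$, so only their ratios are needed. If $u_n\to0$, the ratios are those of the tails $q_j^{(k)}$, however irregular $u_n$ may be. Lemma~\ref{lem:window} shows that this argument survives the dependence between excursions, and (C) follows.

For (B), we let the clock run $s_k$ times faster during excursions of type $k$ and apply the same result to the new clock. The limiting probabilities then give the Laplace transform of the occupation times.

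\subsubsection*{Ideas taken from earlier work}
The index shift in Lemma~\ref{lem:window} is the device by which Aaronson proved that continued fraction mixing sets are Darling-Kac sets \cite{Aar86}, \cite[\S3.7]{Aar97}. That argument concerns the time interval $[0,n]$. Our contribution is to apply it to the windows $(n-t,n]$, with an error controlled by the probability of visiting the window, and to combine it with the normalisation and the change of clock just described.

Decomposing at the last visit to $Y$ is classical, and is also done in \cite{CMT24}. The reduction to one initial measure by exactness appears in \cite{BL21,CM25}. The double Laplace transform that identifies the arcsine law is that of \cite{BPY89,SY19}, and we invert it by Karamata's polynomial approximation. The deduction of (A) from (B) is the one in \cite{CMT24}.

Section~\ref{sec:abstract} contains the hypotheses and the statements of Theorems~\ref{thm:A},~\ref{thm:B} and~\ref{thm:C}. The proofs are in Section~\ref{sec:proofs}, and examples are in Section~\ref{sec:examples}. The appendix, which is not used in the proofs, shows that a convention implicit in \cite{CMT24} is necessary.

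\textbf{Notation.}
We write $\Z^+=\{1,2,\dots\}$ and $|x|=\sum_k|x_k|$ for $x\in\R^d$. The total variation norm is $\|\cdot\|$, and $\cM_1(X)$ is the space of Borel probability measures on $X$ with the weak-$*$ topology. Null sets are ignored.

\section{Abstract statement of results}\label{sec:abstract}

\subsection{Maps with Gibbs-Markov first return maps}

We work in the setting of \cite[\S2]{CMT24}. Thus $X$ is a compact metric space with Borel probability measure $m$, and $f:X\to X$ is nonsingular, conservative and exact. It is Markov for a countable partition $\cP$: each element is mapped bijectively onto a union of elements, and itineraries separate points.

Let $Y$ be a union of elements of $\cP$, with first return time $\tau:Y\to\Z^+$ and first return map $F=f^\tau$. Let $\cP_Y$ be the partition of $Y$ according to the $\cP$-itinerary before the first return. In particular $\tau$ is constant on elements of $\cP_Y$. We assume that $F$ is topologically mixing and \emph{Gibbs-Markov}. The latter means that the elements of $\cP_Y$ have finitely many distinct images, and that $\log(dm/dm\circ F)$ is uniformly Lipschitz on these elements for a symbolic metric.

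Then $f$ preserves a $\sigma$-finite measure $\mu$ equivalent to $m$, with $\mu(Y)<\infty$ \cite[Ch.~4]{Aar97}. We normalise so that $\mu_Y=\mu|_Y$ is a probability measure; it is invariant and ergodic for $F$. We assume that $\mu(X)=\int\tau\,d\mu_Y=\infty$.

We use three classical facts. Let $\cA_i$ be the $\sigma$-algebra on $Y$ generated by $\bigvee_{j=0}^{i-1}F^{-j}\cP_Y$, with $\cA_0$ trivial.

\emph{Continued fraction mixing} \cite[\S4.7]{Aar97}. There are finite constants $\psi_0,\psi_1,\dots$ with $\psi_M\to0$ such that
\begin{equation}\label{eq:psi}
\big|\mu(A\cap F^{-(i+M)}B)-\mu(A)\mu(B)\big|\le\psi_M\,\mu(A)\mu(B)
\end{equation}
for all $i,M\ge0$, all $A\in\cA_i$ and all measurable $B\subset Y$.

\emph{Lin's theorem} \cite{Lin71}. Since $f$ is exact,
\begin{equation}\label{eq:lin}
\|f^n_*\lambda-f^n_*\lambda'\|\to0\quad\text{for all probability measures }\lambda,\lambda'\ll m.
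\end{equation}

\emph{The ergodic theorem in infinite measure} \cite[\S2.2]{Aar97}. If $\mu(K)<\infty$, then
\begin{equation}\label{eq:hopf}
e_n(x)(K)\to0\quad\text{for a.e.\ }x\in X.
\end{equation}

\subsection{Assumptions and notations}

Fix $d\ge1$.
\begin{itemize}
\item[\textbf{H1}] There are fixed points $\xi_1,\dots,\xi_d$ such that $K_\eps=X\setminus\bigcup_kB_\eps(\xi_k)$ has finite $\mu$-measure for every $\eps>0$.
\item[\textbf{H2}] There is a measurable partition $X_1,\dots,X_d$ of $X\setminus Y$ with the following properties, where $\tau^{(k)}(y)=\Card\{n\le\tau(y):f^ny\in X_k\}$ for $y\in Y$.
\begin{itemize}
\item[(a)] Each $\xi_k$ is an interior point of $X_k$.
\item[(b)] An orbit in $X_k$ stays in $X_k$ until it enters $Y$.
\item[(c)] $\mu(\tau^{(k)}>n)\sim c_k\ell(n)n^{-\alpha}$ for some $\alpha\in(0,1]$, some $c_1,\dots,c_d>0$ and some slowly varying function $\ell$.
\end{itemize}
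\end{itemize}
For $\ell\equiv1$ these are the hypotheses H1 and H2 of \cite{CMT24}. Set $\bar p_k=c_k/(c_1+\dots+c_d)$. By H2(b), $\mu(\tau>n)=\sum_k\mu(\tau^{(k)}\ge n)$ for $n\ge1$. Hence H2(c) implies
\begin{equation}\label{eq:ratio}
\lim_{n\to\infty}\frac{\mu(\tau^{(k)}\ge n)}{\mu(\tau>n)}=\bar p_k,\qquad k=1,\dots,d.
\end{equation}

\begin{remark}\label{rem:convention}
In Theorems~\ref{thm:A} and~\ref{thm:B} it is understood that each $\tau^{(k)}$, like $\tau$, is constant on the elements of $\cP_Y$. This is automatic if the $X_k$ are unions of elements of $\cP$. The same convention is used tacitly in \cite[proof of Theorem~2.7]{CMT24}, where mixing of the sequence $\tau^{(k)}\circ F^i$ is inferred from mixing of $F$. Both theorems are false without it (Appendix~\ref{app}). Theorem~\ref{thm:C} does not need it.
\end{remark}

Let $\cS_0=\{p\in[0,1]^d:|p|=1\}$. For $p\in\cS_0$ write $\nu_p=\sum_kp_k\delta_{\xi_k}$, and let $\cS=\{\nu_p:p\in\cS_0\}$.

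\subsection{Limit points and limit law of the empirical measures}

Denote by $\cL(x)$ the set of limit points of the sequence $e_n(x)$.

\begin{maintheorem}\label{thm:A}
Assume H1 and H2 with $\alpha\in(0,1)$. Then $\cL(x)=\cS$ for a.e.\ $x\in X$. So for $d\ge2$ there is no physical measure.
\end{maintheorem}

The restriction on $\alpha$ is needed. Coates and Schindler \cite{CS26} recently showed that for $\alpha=1$, $\ell\equiv1$ and $d\ge3$, the limit set is a star-shaped proper subset of $\cS$.

For $\alpha\in(0,1)$, take independent positive stable random variables $\zeta_1,\dots,\zeta_d$ with $\E e^{-t\zeta_k}=e^{-\bar p_kt^\alpha}$ for $t>0$. Put $\zeta=(\zeta_1,\dots,\zeta_d)$ and $Z=\zeta/|\zeta|$. For $\alpha=1$, put $Z\equiv\bar p$.

\begin{maintheorem}\label{thm:B}
Assume H1 and H2. Then, under every probability measure $\lambda\ll m$, the empirical measures $e_n$ converge in distribution to $\nu_Z$.
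\end{maintheorem}

\subsection{The natural measure}

\begin{maintheorem}\label{thm:C}
Assume H1 and H2(a,b), and suppose that the limits $\bar p_k$ in \eqref{eq:ratio} exist, as they do under H2(c). Then
\[
\lim_{n\to\infty}f^n_*\lambda=\nu_{\bar p}\quad\text{for every probability measure }\lambda\ll m.
\]
\end{maintheorem}

Theorem~C of \cite{CMT24} assumes in addition H2(c) with $\ell\equiv1$, a regularity condition on a dense set of densities (H3 there), and the bound $\mu(\tau=n)=O(n^{-1-\alpha})$ when $\alpha\le\frac12$ (H4 there). The extension to slowly varying $\ell$ was anticipated in \cite[Remark~2.2]{CMT24}.

\section{Proofs}\label{sec:proofs}

After two preparatory subsections, we prove the theorems in the order C, B, A.

\subsection{Reduction to occupation probabilities}

We sort the points of $Y$ by the type of excursion that they start. Let $Y_k=Y\cap f^{-1}X_k$ for $k\ge2$, and let $Y_1$ be the rest of $Y$. The sets $V_k=X_k\cup Y_k$ partition $X$. By H2(b),
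\begin{gather}
f^jy\in V_k\quad\text{for }y\in Y_k\text{ and }0\le j<\tau(y),\label{eq:stay}\\
Y_k\cap\{\tau>n\}=\{\tau^{(k)}\ge n\}\quad\text{for }n\ge1.\label{eq:tail}
\end{gather}
For $\omega\in\cM_1(X)$, put $v(\omega)=(\omega(V_1),\dots,\omega(V_d))\in\cS_0$. Define the occupation times
\[
S_n=(S_n^1,\dots,S_n^d),\qquad S_n^k=\sum_{j=0}^{n-1}1_{V_k}\circ f^j,
\]
so that $|S_n|=n$ and $v(e_n)=S_n/n$. The weak-$*$ topology is metrised by the Wasserstein distance $d_W(\omega,\omega')=\sup_{\Lip\varphi\le1}|\int\varphi\,d\omega-\int\varphi\,d\omega'|$.

The next lemma is standard; compare \cite[\S3.1]{CMT24} and \cite{BL21}.

\begin{lemma}\label{lem:reduce}
Let $\lambda\ll m$ be a probability measure.
\begin{itemize}
\item[(a)] If $\mu(K)<\infty$, then $f^n_*\lambda(K)\to0$.
\item[(b)] $d_W(f^n_*\lambda,\nu_{v(f^n_*\lambda)})\to0$, and $d_W(e_n,\nu_{S_n/n})\to0$ a.e.
\end{itemize}
\end{lemma}

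\begin{proof}
(a) Let $0<\mu(A)<\infty$ and $\lambda'=\mu|_A/\mu(A)$. By invariance of $\mu$, we have $f^n_*\lambda'(K)\le\mu(K)/\mu(A)$. So $\limsup_nf^n_*\lambda(K)\le\mu(K)/\mu(A)$ by \eqref{eq:lin}, and $\mu(A)$ can be taken arbitrarily large.

(b) Take $\eps$ so small that $B_\eps(\xi_k)\subset X_k$ for all $k$. Then $V_k\setminus K_\eps=B_\eps(\xi_k)$. Moving the mass of each $V_k$ to $\xi_k$ gives
\[
d_W(\omega,\nu_{v(\omega)})\le\eps+\omega(K_\eps)\diam X\quad\text{for all }\omega\in\cM_1(X).
\]
Apply H1 together with (a) or \eqref{eq:hopf}, and let $\eps\to0$ along a sequence.
\end{proof}

\subsection{The excursion in progress at time $n$}

In this subsection $r:Y\to\Z^+$ is any nonintegrable function that is constant on the elements of $\cP_Y$. We regard $r$ as the duration of an excursion. Set
\[
r_i=\sum_{j=0}^{i-1}r\circ F^j,\qquad u_n=\sum_{i\ge0}\mu(r_i=n),\qquad u(I)=\sum_{n\in I}u_n,
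\]
for $i\ge0$, $n\in\Z$ and finite intervals $I\subset\Z$. The function $r_i$ is $\cA_i$-measurable and strictly increasing in $i$. Also $u_n=0$ for $n<0$.

The first lemma says that the position in $Y$ at a return falling in a time window $I$ is almost distributed according to $\mu_Y$.

\begin{lemma}\label{lem:window}
Let $C=2(1+\psi_0)$. For every finite interval $I\subset\Z$, every measurable $B\subset Y$ and every $M\ge1$,
\[
\Big|\sum_{i\ge0}\mu\big(\{r_i\in I\}\cap F^{-i}B\big)-u(I)\mu(B)\Big|
\le\Big(\psi_M\,u(I)+CM\min\{1,u(I)\}\Big)\mu(B).
\]
\end{lemma}

\begin{proof}
Let $A_i=\{r_i\in I\}\in\cA_i$ for $i\ge0$, and $A_i=\emptyset$ for $i<0$. Then $\sum_i\mu(A_i)=u(I)$. By \eqref{eq:psi} with gap $M$,
\[
\Big|\sum_{i\ge0}\mu(A_{i-M}\cap F^{-i}B)-u(I)\mu(B)\Big|\le\psi_M\,u(I)\mu(B).
\]
Since $A_i\triangle A_{i-M}\in\cA_i$, it follows from \eqref{eq:psi} with gap $0$ that replacing $A_{i-M}$ by $A_i$ changes the sum by at most
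\[
(1+\psi_0)\,\mu(B)\sum_{i\ge0}\mu(A_i\triangle A_{i-M}).
\]
For each $y$, the set $\{i:y\in A_i\}$ is an interval of integers. It differs from its translate by $M$ in at most $2M$ places, and in none if it is empty. Hence
\[
\sum_{i\ge0}\mu(A_i\triangle A_{i-M})\le2M\mu\Big(\bigcup_iA_i\Big)\le2M\min\{1,u(I)\}.\qedhere
\]
\end{proof}

For measurable $E\subset Y$ and $n\ge0$, let
\[
\pi_n(E)=\sum_{i\ge0}\mu\big(\{r_i\le n<r_{i+1}\}\cap F^{-i}E\big).
\]
This is the probability that the excursion in progress at time $n$ started in $E$. In particular, $\pi_n(Y)=1$.

\begin{proposition}\label{prop:main}
Suppose that $\mu(E\cap\{r>j\})/\mu(r>j)\to p$ as $j\to\infty$.
\begin{itemize}
\item[(a)] We have $\pi_n(E)\to p$ along every sequence of times $n$ on which $u_{n-j}\to0$ for each fixed $j\ge0$.
\item[(b)] In all cases, $\frac1N\sum_{n<N}\pi_n(E)\to p$.
\end{itemize}
\end{proposition}

\begin{proof}
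(a) Limits in $n$ are taken along the given sequence. Write $I_t=(n-t,n]\cap\Z$ and define
\[
b_n(E)=\sum_{t\ge1}u(I_t)\,\mu(E\cap\{r=t\})=\sum_{j=0}^nu_{n-j}\,\mu(E\cap\{r>j\}).
\]
When $r\circ F^i=t$, the condition $r_i\le n<r_{i+1}$ says exactly that $r_i\in I_t$. So we apply Lemma~\ref{lem:window} to $I=I_t$ and $B=E\cap\{r=t\}$, and sum over $t$. This gives
\begin{equation}\label{eq:key}
|\pi_n(E)-b_n(E)|\le\psi_M\,b_n(Y)+CM\sum_{t\ge1}\mu(r=t)\min\{1,u(I_t)\}.
\end{equation}
For fixed $t$ we have $u(I_t)\to0$. Hence the last sum tends to $0$ by dominated convergence.

Estimate \eqref{eq:key} also holds with $Y$ in place of $E$, and then reads $|1-b_n(Y)|\le\psi_Mb_n(Y)+o(1)$ for each fixed $M$. Since $\psi_M\to0$, it follows that $b_n(Y)\to1$. Using \eqref{eq:key} again, we obtain $\pi_n(E)-b_n(E)\to0$.

Given $\delta>0$, choose $J$ such that $|\mu(E\cap\{r>j\})-p\,\mu(r>j)|\le\delta\,\mu(r>j)$ for $j\ge J$. Then
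\[
|b_n(E)-p\,b_n(Y)|\le\sum_{j<J}u_{n-j}+\delta\,b_n(Y)\to\delta .
\]
Thus $b_n(E)\to p$, which proves (a).

(b) By Birkhoff's theorem, $r_i/i\to\infty$ a.e., so $\frac1N\Card\{i:r_i<N\}\to0$ a.e. Bounded convergence gives $\frac1N\sum_{n<N}u_n\to0$. Hence the nonnegative sequence $\sum_{j\ge0}2^{-j}u_{n-j}$ also has Ces\`aro limit $0$, and so it tends to $0$ along a set of $n$ of density one. Part (a) applies along this set, and $0\le\pi_n(E)\le1$ for all $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

Take $r=\tau$. Then $u_n=f^n_*\mu_Y(Y)\to0$ by Lemma~\ref{lem:reduce}(a), and $f^n_*\mu_Y(V_k)=\pi_n(Y_k)$ by \eqref{eq:stay}. In view of \eqref{eq:ratio} and \eqref{eq:tail}, Proposition~\ref{prop:main}(a) gives $\pi_n(Y_k)\to\bar p_k$. So $v(f^n_*\lambda)\to\bar p$ by \eqref{eq:lin}, and $f^n_*\lambda\to\nu_{\bar p}$ by Lemma~\ref{lem:reduce}(b).\qed

\subsection{Proof of Theorem~\ref{thm:B}}

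We first compute the Laplace transform of the occupation times by changing the clock.

\begin{lemma}\label{lem:laplace}
For every $s\in(\Z^+)^d$, the function $H(x)=e^{-s\cdot x}$ satisfies
\begin{equation}\label{eq:H}
\lim_{N\to\infty}\frac1N\sum_{n\ge0}\int H(S_n/N)\,d\mu_Y=\int_0^\infty\E H(tZ)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Define $r=s_k\tau$ on $Y_k$. This function is nonintegrable, and it is constant on elements of $\cP_Y$ by Remark~\ref{rem:convention}. By \eqref{eq:tail} and H2(c),
\[
\mu(Y_k\cap\{r>j\})=\mu(Y_k\cap\{\tau>j/s_k\})\sim c_ks_k^\alpha\,\ell(j)j^{-\alpha}.
\]
So by Proposition~\ref{prop:main}(b), $\pi_n(Y_k)$ has Ces\`aro limit $\bar p_ks_k^\alpha/D$, where $D=\sum_k\bar p_ks_k^\alpha$.

Let $z\in(0,1)$, and consider the excursion starting at $F^iy\in Y_k$. By \eqref{eq:stay}, during this excursion $s\cdot S_n(y)$ takes the values $r_i,\,r_i+s_k,\dots,r_{i+1}-s_k$. The excursion therefore contributes
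\[
\frac{z^{r_i}-z^{r_{i+1}}}{1-z^{s_k}}=\frac{1-z}{1-z^{s_k}}\sum_{r_i\le n<r_{i+1}}z^n
\]
to $\sum_nz^{s\cdot S_n(y)}$. Summing over $i$ and integrating, we obtain the identity
\[
\sum_{n\ge0}\int z^{s\cdot S_n}\,d\mu_Y=\sum_{k=1}^d\frac{1-z}{1-z^{s_k}}\sum_{n\ge0}z^n\pi_n(Y_k).
\]
Put $z=e^{-1/N}$, so that $1-z\sim1/N$. Since Ces\`aro limits are Abel limits, the left side of \eqref{eq:H} equals $\sum_k\bar p_ks_k^{\alpha-1}/D$.

The right side of \eqref{eq:H} is $\E[(s\cdot Z)^{-1}]$. For $\alpha=1$ this is $1/D$, as required. For $\alpha<1$, differentiating the Laplace transform of $\zeta_k$ gives
\[
\E\frac{|\zeta|}{s\cdot\zeta}=\sum_k\int_0^\infty\E\big[\zeta_ke^{-ts\cdot\zeta}\big]\,dt
=\sum_k\int_0^\infty\alpha\bar p_k(ts_k)^{\alpha-1}e^{-Dt^\alpha}\,dt
=\frac{\sum_k\bar p_ks_k^{\alpha-1}}{D}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:arcsine}
Under every probability measure $\lambda\ll m$, the sequence $S_n/n$ converges in distribution to $Z$.
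\end{lemma}

\begin{proof}
First we extend \eqref{eq:H} to continuous compactly supported functions $H$ on $[0,\infty)^d$. By the Weierstrass theorem, $e^{|x|}H(x)$ is a uniform limit of polynomials in $e^{-x_1},\dots,e^{-x_d}$. So for each $\delta>0$ there is a linear combination $\tilde H$ of the functions in Lemma~\ref{lem:laplace} with $|H-\tilde H|\le\delta e^{-|x|}$. Since $|S_n|=n$ and $|Z|=1$, replacing $H$ by $\tilde H$ changes each side of \eqref{eq:H} by at most $2\delta$, uniformly in $N$. Hence \eqref{eq:H} holds for $H$.

Now let $g:\cS_0\to\R$ be Lipschitz and set $a_n=\int g(S_n/n)\,d\mu_Y$. Choose a continuous $\chi\ge0$ supported in $[1,1+\delta]$ with $\int\chi=1$. For $H(x)=\chi(|x|)g(x/|x|)$, equation \eqref{eq:H} becomes
\[
\frac1N\sum_{n\ge1}\chi(n/N)\,a_n\to\E g(Z).
\]
The weights $\frac1N\chi(n/N)$ have total mass tending to $1$, and they vanish unless $N\le n\le(1+\delta)N$. In this range $|S_n/n-S_N/N|\le2\delta$, so $|a_n-a_N|\le2\delta\Lip g$. Therefore $\limsup_N|a_N-\E g(Z)|\le2\delta\Lip g$. As $\delta$ is arbitrary, $a_N\to\E g(Z)$.

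Finally, $|S_n\circ f^j-S_n|\le2j$ for all $j\ge0$. Hence
\[
\Big|\int g(S_n/n)\,d\lambda-a_n\Big|\le\frac{4j}n\Lip g+|g|_\infty\|f^j_*\lambda-f^j_*\mu_Y\|.
\]
Let $n\to\infty$ and then $j\to\infty$, using \eqref{eq:lin}.
\end{proof}

The map $p\mapsto\nu_p$ is continuous, so $\nu_{S_n/n}$ converges in distribution to $\nu_Z$. By Lemma~\ref{lem:reduce}(b), so does $e_n$. This proves Theorem~\ref{thm:B}.\qed

\subsection{Proof of Theorem~\ref{thm:A}}

We argue as in \cite[\S3.3]{CMT24}. By Lemma~\ref{lem:reduce}(b), it suffices to show that for a.e.\ $x$, every $p\in\cS_0$ is a limit point of $S_n(x)/n$. Sets of limit points are closed and $\cS_0$ is separable, so we may fix $p$.

The function $\varphi=\liminf_n|S_n/n-p|$ is $f$-invariant, hence constant a.e. For $\delta>0$, Fatou's lemma and Lemma~\ref{lem:arcsine} give
\[
m(\varphi\le\delta)\ge\liminf_{n\to\infty}m(|S_n/n-p|<\delta)\ge\PP(|Z-p|<\delta).
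\]
The right side is positive, because the $\zeta_k$ are independent and each has support $[0,\infty)$ \cite[Ch.~1]{Nol20}. Thus $\varphi\le\delta$ a.e.\ for every $\delta>0$, and so $\varphi=0$ a.e.\qed

\section{Examples}\label{sec:examples}

\subsection{Intermittent maps}

The standing assumptions, H1 and H2 are checked in \cite[\S4]{CMT24} for Thaler maps and for the maps with critical points and singularities of \cite{CLM23}. We do not repeat this verification. In those examples each element of $\cP_Y$ consists of points whose excursions have the same type and length, so Remark~\ref{rem:convention} applies. The verification of H3 and H4 in \cite{CMT24} can now be omitted.

\subsection{Renewal towers}\label{sec:towers}

Let $Y$ be the space of sequences $(y_0,y_1,\dots)$ of positive integers. Give it a Bernoulli measure for which every symbol has positive mass and $\tau(y)=y_0$ is nonintegrable. Let $f$ be the tower map on $\{(y,j):0\le j<y_0\}$, with partition into the sets $\{y_0=n\}\times\{j\}$. This is the shift of an irreducible, aperiodic, null recurrent Markov chain, so it is conservative and exact \cite[\S4.5]{Aar97}. The first return map to $Y$ is the Bernoulli shift.

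Let $\kappa:Y\to\{1,\dots,d\}$ be any measurable function. Embed the tower in $X=\bigcup_{k=0}^d[2k,2k+1]$ by a Borel injection that sends $Y$ into $[0,1]$ and sends $(y,j)$, for $j\ge1$ and $\kappa(y)=k$, into $(2k+\frac1{j+1},2k+\frac1j)$. Let $f$ fix the remaining points, which form a null set. Take for $m$ a probability measure that is a positive multiple of $\mu$ on each level. Then H1 and H2(a,b) hold with $\xi_k=2k$ and $X_k=[2k,2k+1]$.

Theorem~\ref{thm:C} applies whenever the conditional probabilities $\mu(\kappa=k\mid\tau>n)$ converge, whatever the law of $\tau$. This includes regularly varying laws of index $\alpha\le\frac12$ for which the strong renewal theorem fails (see \cite{CD19}). For these laws, the asymptotics of $u_n$ used in \cite{CMT24} are false.

\appendix
\section{The convention in Remark~\ref{rem:convention}}\label{app}

We show that Theorems~\ref{thm:A} and~\ref{thm:B} can fail if the type of an excursion is allowed to depend on the distant future.

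In Section~\ref{sec:towers}, take $d=3$ and $\mu(\tau\ge n)=n^{-1/2}$. Let $T_j=4^{j^2}$, and say that an excursion has \emph{class} $j\ge0$ if its length lies in $[T_j,T_{j+1})$. If $y_0$ has class $j$, let $\kappa(y)$ be the residue modulo $3$ of the first symbol $y_i\ge T_{j+2}$. Conditionally on $y_0$, this residue is asymptotically uniform as $y_0\to\infty$. So H2(c) holds with $\alpha=\frac12$, $\ell\equiv1$ and $c_k=\frac13$.

By Wald's identity applied to $\min\{\tau,n\}$, the expected number of excursions begun before time $n$ is at most $2\sqrt n$. Put $n_j=\sqrt{T_jT_{j+1}}$, which is a power of $2$. Wald's identity gives two further bounds.
\begin{itemize}
\item The expected number of excursions of class greater than $j$ begun before time $n_j$ is at most $2\sqrt{n_j/T_{j+1}}=O(2^{-j})$.
\item The expected total length of the excursions of class less than $j-1$ begun before time $n$ is at most $4\sqrt{nT_{j-1}}$. Dividing by $n$ and summing over the powers of two $n\ge n_{j-1}$ gives $O(2^{-j})$.
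\end{itemize}
Both bounds are summable in $j$. So for a.e.\ $y\in Y$ and all large $j$, no excursion of class greater than $j$ begins before time $n_j$. Moreover, uniformly for $n\in[n_{j-1},n_j]$, all but $o(n)$ of the first $n$ iterates belong to excursions of class $j-1$ or $j$.

The excursions of class $j-1$ begun before $n_j$ all take their type from one later symbol, and the same is true for class $j$. At most two types therefore occupy a nonnegligible fraction of the time, that is, $\min_kS^k_n/n\to0$ a.e.\ on $Y$. By Lemma~\ref{lem:reduce}(b), this contradicts the conclusions of both theorems.

\begin{thebibliography}{CMT24}

\bibitem[Aar86]{Aar86} J. Aaronson, Random $f$-expansions, \emph{Ann. Probab.} 14 (1986), 1037--1057.

\bibitem[Aar97]{Aar97} J. Aaronson, \emph{An Introduction to Infinite Ergodic Theory}, Math. Surveys Monogr. 50, Amer. Math. Soc., 1997.

\bibitem[ATZ05]{ATZ05} J. Aaronson, M. Thaler and R. Zweim\"uller, Occupation times of sets of infinite measure for ergodic transformations, \emph{Ergodic Theory Dynam. Systems} 25 (2005), 959--976.

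\bibitem[BPY89]{BPY89} M. Barlow, J. Pitman and M. Yor, Une extension multidimensionnelle de la loi de l'arc sinus, \emph{S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. 1372, Springer, 1989, 294--314.

\bibitem[BL21]{BL21} C. Bonanno and M. Lenci, Pomeau-Manneville maps are global-local mixing, \emph{Discrete Contin. Dyn. Syst.} 41 (2021), 1051--1069.

\bibitem[CD19]{CD19} F. Caravenna and R. Doney, Local large deviations and the strong renewal theorem, \emph{Electron. J. Probab.} 24 (2019), no.~72.

\bibitem[CLM23]{CLM23} D. Coates, S. Luzzatto and M. Muhammad, Doubly intermittent full branch maps with critical points and singularities, \emph{Comm. Math. Phys.} 402 (2023), 1845--1878.

\bibitem[CM25]{CM25} D. Coates and I. Melbourne, Global-local mixing for infinite measure dynamical systems, arXiv:2505.07492.

\bibitem[CMT24]{CMT24} D. Coates, I. Melbourne and A. Talebi, Natural measures and statistical properties of non-statistical maps with multiple neutral fixed points, arXiv:2407.07286.

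\bibitem[CS26]{CS26} D. Coates and T. I. Schindler, Almost sure behaviour of empirical measures for intermittent maps whose return time distribution is $1$-regularly varying, arXiv:2611.15955.

\bibitem[Gou11]{Gou11} S. Gou\"ezel, Correlation asymptotics from large deviations in dynamical systems with infinite measure, \emph{Colloq. Math.} 125 (2011), 193--212.

\bibitem[Lam58]{Lam58} J. Lamperti, An occupation time theorem for a class of stochastic processes, \emph{Trans. Amer. Math. Soc.} 88 (1958), 380--387.

\bibitem[Lin71]{Lin71} M. Lin, Mixing for Markov operators, \emph{Z. Wahrsch. Verw. Gebiete} 19 (1971), 231--242.

\bibitem[MT12]{MT12} I. Melbourne and D. Terhesiu, Operator renewal theory and mixing rates for dynamical systems with infinite measure, \emph{Invent. Math.} 189 (2012), 61--110.

\bibitem[Nol20]{Nol20} J. P. Nolan, \emph{Univariate Stable Distributions}, Springer, 2020.

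\bibitem[Ser20]{Ser20} T. Sera, Functional limit theorem for occupation time processes of intermittent maps, \emph{Nonlinearity} 33 (2020), 1183--1217.

\bibitem[SY19]{SY19} T. Sera and K. Yano, Multiray generalization of the arcsine laws for occupation times of infinite ergodic transformations, \emph{Trans. Amer. Math. Soc.} 372 (2019), 3191--3209.

\bibitem[Tha80]{Tha80} M. Thaler, Estimates of the invariant densities of endomorphisms with indifferent fixed points, \emph{Israel J. Math.} 37 (1980), 303--314.

\bibitem[Tha02]{Tha02} M. Thaler, A limit theorem for sojourns near indifferent fixed points of one-dimensional maps, \emph{Ergodic Theory Dynam. Systems} 22 (2002), 1289--1312.

\end{thebibliography}

\end{document}
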